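\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.05in]{geometry}
\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{exam}[rema]{Example}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{1em}$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title{{\bf Tensor products of modules for a vertex operator algebra
when only one factor is $C_1$-cofinite}}
\author{Claude}
\date{Autonomous unpublished manuscript}

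\begin{document}
\maketitle

\begin{abstract}
Huang and Lepowsky constructed the $P(z)$-tensor product of two modules
for a rational vertex operator algebra. By work of Miyamoto and Huang,
tensor products exist and are associative for an arbitrary vertex
operator algebra when all the modules involved are $C_1$-cofinite. We
show that one of the modules may be any grading-restricted generalized
module. We construct the tensor product, bound its size, and prove
associativity and coherence. Thus the braided tensor category of
$C_1$-cofinite modules acts on the category of all locally
grading-restricted modules. The results also cover highest weight and
relaxed highest weight modules for affine vertex operator algebras at
every noncritical level. The hypothesis cannot be weakened in general:
for the Virasoro algebra, two finitely generated modules have a
grading-restricted tensor product if and only if at least one of them is
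$C_1$-cofinite.
\end{abstract}

\vspace{1em}
\renewcommand{\theequation}{I.\arabic{equation}}
\renewcommand{\therema}{I.\arabic{rema}}

For a semisimple Lie algebra, the tensor product of two finitely
generated modules need not be finitely generated, but it is when one
factor is finite-dimensional. Translation functors, and with them much
of the theory of category $\cO$, rest on this one-sided operation. Here
we construct the corresponding operation for an arbitrary vertex
operator algebra $V$. The role of the finite-dimensional modules is
played by the $C_1$-cofinite modules.

In \cite{HL}, Huang and Lepowsky characterized the contragredient of the
$P(z)$-tensor product of $W_1$ and $W_2$ inside $(W_1\otimes W_2)^*$ by
a compatibility condition and a local grading-restriction condition
(Theorem 13.10 there). They concluded that the tensor product exists
when $V$ is rational, a notion which for them includes finiteness of the
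fusion rules (Corollary 13.12). With Zhang they extended the theory to
generalized modules \cite{HLZ}. Following an argument of Nahm \cite{N},
Miyamoto \cite{Mi} proved that the tensor product of two $C_1$-cofinite
modules exists and is $C_1$-cofinite; see \cite{H3} for twisted modules.
Huang \cite{H2} then proved that the $C_1$-cofinite modules form a vertex
tensor category for every $V$. McRae and Negron \cite{MN} extended the
braided tensor structure to unions of $C_1$-cofinite modules. These are
the most general results known to us, and in them every factor is built
from $C_1$-cofinite modules. They do not apply, for instance, to a
Virasoro Verma module.

Some one-sided results are known. One $C_1$-cofinite module suffices for
finiteness of fusion rules (cf.\ \cite{Li}), and Huang derives his
differential equations in \cite{H2} without $C_1$-cofiniteness of the
modules at $0$ and $\infty$. For affine Lie algebras, under restrictions
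on the level, Frenkel and Malikov \cite{FM} and Yakimov \cite{Y} let the
category of Kazhdan and Lusztig \cite{KL} act on larger categories.
Creutzig \cite{C} constructed a tensor category of weight modules for
$\mathfrak{sl}_2$ at admissible levels.

We now fix notation. Let $V$ be a vertex operator algebra over $\C$;
negative weights are allowed. We suppose that $V$ is also graded by an
abelian group $\Gamma$, compatibly with the vertex operators and with
${\bf 1}$ and $\omega$ in degree $0$. We call the $\Gamma$-degree the
{\it charge}. The setting of \cite{HL} and \cite{H2} is $\Gamma=0$, and
the reader may keep to that case.

By a {\it module} we mean a weak $V$-module
$M=\coprod_{h\in\C,\,\beta\in\Gamma}M_{[h]}^{(\beta)}$, where $M_{[h]}$
is the generalized eigenspace of $L(0)$ and the grading by $\beta$ is
compatible with that of $V$. All maps of modules, and all intertwining
maps, preserve charge. ``Homogeneous'' refers to both gradings, and
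weights are compared by their real parts. We write $M'$ for the graded
dual, $\overline M=\prod_hM_{[h]}$, $\pi_h$ for the projection to
$M_{[h]}$, and $M_{\le q}=\coprod_{\re h\le q}M_{[h]}$. The mode $v_k$
has {\it degree} $\wt v-k-1$.

A module $M$ is {\it of finite type} if each $M^{(\beta)}_{[h]}$ is
finite-dimensional and $M$ is spanned by products of modes of
nonnegative degree applied to a finite-dimensional graded subspace $U$.
Its weights then lie in finitely many sets $\alpha+\N$, and the nilpotent
part $L(0)_{\rm nil}$ of $L(0)$ has finite order of nilpotency. For
$\Gamma=0$, these are exactly the finitely generated grading-restricted
generalized modules. A module $W$ is {\it $C_1$-cofinite} if its weights
are bounded below and
$C_1(W)=\mbox{span}\{a_{-1}w\mid \wt a>0,\ w\in W\}$ has finite
codimension. Such a module is of finite type. We consider three
categories
$$\cC\subset\cM\subset\widehat{\cM}:$$
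the $C_1$-cofinite modules, the modules of finite type, and the modules
which are sums of submodules of finite type. For $\Gamma=0$, the last
contains every grading-restricted generalized module.

Place modules $W_1,\dots,W_r$ at distinct points $z_1,\dots,z_r\in\C$.
Let $f(t)$ be a rational function whose finite poles are among these
points. Write its expansions at $z_i$ and at $\infty$ as
$\sum_nf_{i,n}(t-z_i)^n$ and $\sum_{n\le\deg f}f_{\infty,n}t^n$. For
$v\in V$ put
$$v[f]=\sum_{i}\sum_nf_{i,n}v_n^{(i)},\qquad
v_\infty[f]=\sum_nf_{\infty,n}v_n,$$
where $v_n^{(i)}$ acts on the $i$-th factor of
$W_1\otimes\cdots\otimes W_r$. For homogeneous $v$, the {\it degree} of
$v[f]$ is $\wt v-1-\deg f$. It is the least degree of a mode in
$v_\infty[f]$. A linear map
$F:W_1\otimes\cdots\otimes W_r\to\overline N$ satisfies the {\it Jacobi
identity} at $(z_1,\dots,z_r)$ if
\begin{equation}\label{jac}
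v_\infty[f]\,F(w)=F(v[f]w)\qquad\mbox{for all }v,\ f,\ w.
\end{equation}
Here we require {\it lower truncation}: $\pi_{h-j}F(w)=0$ for $j\in\N$
large, depending on $h$ and $w$. By partial fractions it suffices to take
$f=(t-z_i)^n$, $n\in\Z$. For two modules placed at $z\ne0$ and $0$, these
maps $F$ are the {\it $P(z)$-intertwining maps} of \cite{HL} and
\cite{HLZ}. A {\it $P(z)$-tensor product} is a universal such map.
Unless we say otherwise, it is to be universal among {\it all} modules
$N$.

The commutator formula and the $L(-1)$-derivative property give
\begin{equation}\label{comm}
\big[u[f],v[g]\big]=\sum_{j\ge0}\frac1{j!}(u_jv)[f^{(j)}g],\qquad
\big[\omega[t],v[f]\big]=v[(\wt v-1)f-tf'].
\end{equation}
For $E=W_1\otimes\cdots\otimes W_r$, let $I_n(E)$ be the span of the
vectors $\xi_1\cdots\xi_lw$, where $w\in E$ and the $\xi_j$ are operators
$v[f]$ whose degrees add up to at least $n$. For a single module $M$,
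placed at $0$, this defines $I_n(M)$. By (\ref{comm}), degrees are
superadditive under commutators. So factors of nonpositive degree can be
moved to the right and absorbed into $w$. Hence for $n\ge1$ it suffices to
use products all of whose factors have positive degree.

Our results are as follows.

\begin{theo}\label{A}
Let $W_1,W_2\in\cM$, and suppose that at least one of them is
$C_1$-cofinite. Call that one $W$ and the other $M$. Then
$X=W_1\boxtimes_{P(z)}W_2$ exists and is of finite type. For $\Gamma=0$
and every $n\ge1$,
\begin{equation}\label{bound}
\dim X/I_n(X)\ \le\ \dim W/C_1(W)\cdot\dim M/I_n(M).
\end{equation}
For general $\Gamma$, the same inequality holds charge by charge between
$X/I_n(X)$ and $(W/C_1(W))\otimes(M/I_n(M))$.
\end{theo}

Call a list of modules in $\cM$ {\it admissible} if at most one member
fails to be $C_1$-cofinite. Write $\boxtimes$ for $\boxtimes_{P(1)}$.

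\begin{theo}\label{B}
For admissible lists there are natural associativity isomorphisms
$$\mathcal A:W_1\boxtimes(W_2\boxtimes W_3)\longrightarrow
(W_1\boxtimes W_2)\boxtimes W_3,$$
which carry the product of the canonical intertwining operators to their
iterate. There are also unit and braiding isomorphisms, and the pentagon,
triangle and hexagon diagrams commute for admissible lists. Both $\cM$
and $\widehat{\cM}$ are module categories over $\cC$.
\end{theo}

\begin{theo}\label{C}
Let $V$ be the universal Virasoro vertex operator algebra of any central
charge, and let $\Gamma=0$. Two modules of finite type have a
$P(z)$-tensor product in the category of grading-restricted generalized
modules if and only if at least one of them is $C_1$-cofinite.
\end{theo}

We also show that Theorem \ref{B} becomes false if $\widehat{\cM}$ is
replaced by the category of all generalized modules. We make no claim
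that the criterion of Theorem \ref{C} is necessary for every $V$.

Several ingredients are not new. The reduction modulo $C_1(W)$ is due to
Nahm \cite{N}. Inequalities of the form (\ref{bound}) were put forward in
the physics literature by Nahm and by Gaberdiel and Kausch \cite{GK}.
Building the dual of a tensor product as a union of annihilators is the
method of \cite{KL}. Rescaling by weights to obtain regular singular
points comes from \cite{H1}. Reading off an intermediate module from the
coefficients of a correlation function comes from \cite{HLZ}. Composition
of correlation functions as a route to coherence appears in \cite{Mo}.
The main new difficulty is to bound the weights of the intermediate
module from below when two $C_1$-cofinite modules collide and the modules
at $0$ and $\infty$ are both arbitrary.

The paper has four sections. Theorem \ref{A} is proved in Section 1.
In Section 2 we study correlation functions and their composition. In
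Section 3 we prove a factorization theorem and deduce Theorem \ref{B}.
Section 4 contains Theorem \ref{C} and two counterexamples.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\therema}{\thesection.\arabic{rema}}
\setcounter{equation}{0}

\section{Construction of the $P(z)$-tensor product}

Let $W\in\cC$ and $M\in\cM$ be placed at points $z_W$ and $z_M$, which
are $z$ and $0$ in either order. Put $E=W\otimes M$ and $Q_n=E/I_n(E)$.
Choose a graded complement $T$ of $C_1(W)$ in $W$, and let $U\subset M$
be as in the definition of finite type.

We shall use two identities. The first is
\begin{equation}\label{move}
v[(t-z_M)^k](w\otimes m)=w\otimes v_km+\sum_{j\ge0}c_j\,v_jw\otimes m.
\end{equation}
Here and below $c_j$ and $c'_j$ denote scalars. The operator on the left
has the same degree as $v_k$. For the second, put
$$\theta_k(t)=\frac1{t-z_W}\left(\frac{t-z_M}{z_W-z_M}\right)^k\qquad(k\in\Z).$$
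Then $a[\theta_k]$ has degree $\wt a-k$, and
\begin{equation}\label{red}
a[\theta_k](u\otimes m)=a_{-1}u\otimes m+\sum_{j\ge0}c_j\,a_ju\otimes m
+\sum_{j\ge k}c'_j\,u\otimes a_jm.
\end{equation}

\begin{lemma}\label{span}
{\rm (a)} If $U\subset M_{\le q}$, then $E$ is spanned by products of
operators of positive degree applied to $W\otimes M_{\le q}$.

{\rm (b)} $E$ is spanned by products of operators of nonnegative degree
applied to $T\otimes U$.
\end{lemma}
\pf
Moving modes of degree $0$ to the right, we see that $M$ is spanned by
products of modes of positive degree applied to $M_{\le q}$. So (a)
follows from (\ref{move}).

We prove that $w\otimes m$ lies in the span in (b) by induction on the
weight of $m$. By (\ref{move}) we may assume $m\in U$, without increasing
its weight. Now use a second induction, on the weight of $w$. There is
nothing to prove for $w\in T$, so let $w=a_{-1}u$ with $\wt a>0$. Apply
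(\ref{red}) with $k=\wt a$. The operator $a[\theta_k]$ has degree $0$.
The vectors $u$ and $a_ju$ have smaller weight than $w$, and the vectors
$a_jm$ have smaller weight than $m$.
\epf

\begin{lemma}\label{dim}
In each charge, $\dim Q_n$ is at most the dimension of
$T\otimes(M/I_n(M))$, which is finite.
\end{lemma}
\pf
Finiteness holds because $I_n(M)$ contains all homogeneous vectors of
sufficiently large weight.

First let $M$ be any module which is generated by $M_{[h_0]}$ and has all
its weights in $h_0+\N$. Put
$M\langle n\rangle=\coprod_{0\le j<n}M_{[h_0+j]}$. We claim that
\begin{equation}\label{low}
W\otimes M=T\otimes M\langle n\rangle+I_n(W\otimes M).
\end{equation}
The module $M$ is spanned by monomials
$\mu=v^1_{k_1}\cdots v^l_{k_l}m$ with $m\in M_{[h_0]}$. To such an
expression assign the number $c(\mu)=\sum_j\max(\wt v^j,0)$. We show that
$w\otimes\mu$ lies in the right-hand side of (\ref{low}) by induction on
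the pair
$$(\re\wt w+c(\mu),\ \re\wt w),$$
ordered lexicographically.

Suppose the degrees of the modes in $\mu$ add up to at least $n$. Then
$$v^1[(t-z_M)^{k_1}]\cdots v^l[(t-z_M)^{k_l}](w\otimes m)\in I_n(W\otimes M).$$
By (\ref{move}), this vector is $w\otimes\mu$ plus terms in which some of
the $v^j$ have been removed from $\mu$ and act on $w$ by modes $v^j_i$
with $i\ge0$. Such a mode raises the weight by at most $\wt v^j-1$. So
in these terms the first entry of the pair is smaller.

Otherwise $\mu\in M\langle n\rangle$, and we may assume that $w=a_{-1}u$
with $\wt a>0$. Apply (\ref{red}) with $k=\wt a-n$, so that the left-hand
side lies in $I_n(W\otimes M)$. For $a_ju\otimes\mu$ the first entry is
smaller. For $u\otimes a_j\mu$ the first entry is unchanged and the
second is smaller. This proves (\ref{low}).

Now let $M\in\cM$, and put $M^0=0$. If $M^{j-1}\ne M$, let $h_j$ be a
weight of $M/M^{j-1}$ with least real part. Let $N^j=M^j/M^{j-1}$ be the
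submodule generated by the corresponding weight space. The process
stops, because a generating subspace $M_{\le q}$ has only finitely many
weights. The functor $M\mapsto (W\otimes M)/I_n(W\otimes M)$ is right
exact. So by (\ref{low}) it suffices to show that, in each charge,
\begin{equation}\label{dev}
\sum_j\dim N^j\langle n\rangle\le\dim M/I_n(M).
\end{equation}
Fix a weight $h$. Let $i$ be the largest index with
$\re h_i\le\re h-n$, or $i=0$ if there is none. Then
$M_{\le\re h-n}\subset M^i$, and therefore $I_n(M)_{[h]}\subset M^i$.
Hence $(M/I_n(M))_{[h]}$ has dimension at least
$\sum_{j>i}\dim N^j_{[h]}$. This sum is the contribution of the weight
$h$ to the left-hand side of (\ref{dev}).
\epf

We recall what we need about the compatibility condition. The action
$\tau_{P(z)}$ defined by formula (13.2) of \cite{HL} is
$$\tau_{P(z)}(v\otimes g)\lambda=(-1)^{\wt v}\sum_{j\ge0}\frac1{j!}\,
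\lambda\circ(L(1)^jv)\big[t^{2\wt v-j-2}g(t^{-1})\big],\qquad \lambda\in E^*.$$
The substitution occurring here is an involution on Laurent polynomials,
and it exchanges expansion at $0$ with expansion at $\infty$. So the
$P(z)$-compatibility condition on $\lambda$ can be stated as follows: for
all $v$ and $f$,
\begin{equation}\label{comp}
\lambda\circ v[t^k]=0\ \mbox{ for }k\ll0,\qquad
\lambda\circ v[f]=\sum_kf_{\infty,k}\,\lambda\circ v[t^k].
\end{equation}
{\it The functionals satisfying this condition form a weak $V$-module
under $Y'_{P(z)}$} (\cite{HLZ}, Part IV, Theorem 5.48; compare Theorem
13.9 of \cite{HL}). In this module, $\lambda\mapsto\lambda\circ v[t^k]$
is the $k$-th mode of the opposite vertex operator $Y^*(v,x)$. In
particular it lowers weights by the degree of $v_k$, and
$L(0)\lambda=\lambda\circ\omega[t]$.

Let $Z_n\subset E^*$ be the space of functionals which vanish on $I_n(E)$
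and on all but finitely many charges. Thus $Z_n=0$ for $n\le0$. Put
$Z=\bigcup_nZ_n$. The next result contains Theorem \ref{A}.

\begin{theo}\label{exist}
The space $Z$ is a module, and its contragredient $X=Z'$ is of finite
type. The evaluation map $\boxtimes_{P(z)}:E\to\overline X$ is a
$P(z)$-tensor product, and $X/I_n(X)\cong Q_n$ for all $n$. The operator
$\omega[t]$ has only finitely many eigenvalues on $Q_1$.
\end{theo}
\pf
Operators of positive degree act as zero on $Q_1$. By (\ref{comm}),
those of degree $0$ commute with $\omega[t]$ on $Q_1$. By Lemma
\ref{dim}, some nonzero polynomial in $\omega[t]$ annihilates the image
of $T\otimes U$. By Lemma \ref{span}(b) it annihilates $Q_1$. Let $S$ be
the finite set of eigenvalues.

Every $f$ is the sum of a Laurent polynomial and a function of
arbitrarily negative degree. So each element of $Z$ satisfies
(\ref{comp}). If $\xi$ has degree $d$, then
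$Z_n\circ\xi\subset Z_{n-d}$. Thus $Z$ is a weak module. Each $Z_n$ is
stable under $L(0)$ and is finite-dimensional in each charge, so $Z$ is a
module. By (\ref{comp}),
\begin{equation}\label{Zn}
Z_n=\{\lambda\in Z\mid\lambda\circ v^1[t^{k_1}]\cdots v^l[t^{k_l}]=0
\mbox{ whenever the total degree is}\ge n\}.
\end{equation}
Let $\lambda\in Z_{n+1}\setminus Z_n$ have weight $h$. By (\ref{Zn}),
some such product, of total degree exactly $n$, carries $\lambda$ to a
nonzero element of $Z_1$. So $h\in S+n$. It follows that the weights of
$Z$ lie in $S+\N$, and that each $Z_{[h]}$ is contained in some $Z_n$.
In particular $Z_{[h]}$ is finite-dimensional in each charge.

Hence $X=Z'$ is a module with finite-dimensional homogeneous spaces. By
(\ref{comp}), evaluation is a $P(z)$-intertwining map. Each map
$\pi_h\boxtimes_{P(z)}:E\to X_{[h]}$ is surjective, since
$Z_{[h]}\subset E^*$. By (\ref{Zn}), the graded dual of $X/I_n(X)$ is
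$Z_n$. This gives $X/I_n(X)\cong Q_n$.

Put $U_X=\sum_{h\in S}\pi_h\boxtimes_{P(z)}(T\otimes U)$. The weights of
$X/I_1(X)$ lie in $S$. So by Lemma \ref{span}(b), $X$ is spanned modulo
$I_1(X)$ by products of modes of degree $0$ applied to $U_X$. Induction
on the weight shows that $X$ is of finite type.

Finally, let $F:E\to\overline N$ be a $P(z)$-intertwining map, where $N$
is any module, and fix $h$. Since $T\otimes U$ is finite-dimensional,
there is an $n$ such that $\pi_{h-j}F(T\otimes U)=0$ for all $j\ge n$. By
Lemma \ref{span}(b) and (\ref{jac}), $\pi_{h-j}F=0$ for all $j\ge n$.
Hence $\pi_hF$ vanishes on $I_n(E)$, and so it has finite rank in each
charge. Also $\pi_hF\circ\omega[t]=L(0)\pi_hF$. Therefore
$\nu\circ\pi_hF\in Z_{[h]}$ for every functional $\nu$ on a space
$N^{(\beta)}_{[h]}$. This means that there is a unique linear map
$\eta:X\to N$ with $\eta\,\pi_h\boxtimes_{P(z)}=\pi_hF$ for all $h$. It
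is a module map, by (\ref{jac}) with $f=t^k$.
\epf

\begin{rema}
{\rm Let $\Gamma=0$. Suppose $\lambda$ satisfies the compatibility
condition and the local grading-restriction condition, with generalized
weights. Then (\ref{comp}) shows that $\lambda$ vanishes on some
$I_n(E)$. Thus $Z=W_1\boxbslash_{P(z)}W_2$, and the two conditions in
Theorem 13.10 of \cite{HL} are together equivalent to this one vanishing
condition. In the category of \cite{HL}, where $L(0)$ is semisimple, the
tensor product is $X/L(0)_{\rm nil}X$. So the conclusion of Corollary
13.12 of \cite{HL} holds for our pairs of modules with no assumption on
$V$. Equality holds in (\ref{bound}), for every $M$ and $n$, when $W=V$
is $\N$-graded with $V_{(0)}=\C{\bf 1}$.}
\end{rema}

When both factors are $C_1$-cofinite, we shall need the following form
of the result of \cite{N} and \cite{Mi}.

\begin{lemma}\label{J}
Let $W_1,W_2\in\cC$. Let $J\subset W_1\otimes W_2$ be the sum of the
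images of the operators $a[f]$ with $\wt a>0$ and $\deg f\le-1$. Then $J$
has finite codimension and is stable under $\omega[t]$. Moreover
$W_1\boxtimes_{P(z)}W_2\in\cC$.
\end{lemma}
\pf
Let $T_i$ be a graded complement of $C_1(W_i)$. Using $f=(t-z)^{-1}$ and
$f=t^{-1}$, and induction on the total weight, we get
$W_1\otimes W_2=T_1\otimes T_2+J$. Stability follows from (\ref{comm}).
For $k\ge1$ and $\wt a>0$ we have $a_{-k}X\subset C_1(X)$. So by
(\ref{comp}), every element of $Z$ which annihilates $C_1(X)$ vanishes on
$J$.
\epf

\begin{corol}\label{lim}
If $W\in\cC$ and $M\in\widehat{\cM}$, then $W\boxtimes_{P(z)}M$ exists
and lies in $\widehat{\cM}$. If $M=\varinjlim M_\alpha$ for a directed
system in $\cM$, then
$W\boxtimes_{P(z)}M=\varinjlim W\boxtimes_{P(z)}M_\alpha$.
\end{corol}
\pf
An intertwining map on $W\otimes M$ is the same as a compatible family of
intertwining maps on the spaces $W\otimes M_\alpha$. So the limit has the
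universal property. It lies in $\widehat{\cM}$, since $\cM$ is closed
under quotients.
\epf

\setcounter{equation}{0}
\section{Correlation functions and their composition}

Let $W_1,\dots,W_r,N\in\cM$. A {\it correlation function} of type
$\binom{N}{W_1\cdots W_r}$ is a family of maps
$F_{(z_1,\dots,z_r)}:W_1\otimes\cdots\otimes W_r\to\overline N$, defined
on an open set of configurations of distinct points, with three
properties:
\begin{enumerate}
\item Each member satisfies (\ref{jac}) at its configuration.
\item The functions $\phi(\nu\otimes w)=\langle\nu,F(w)\rangle$, for
$\nu\in N'$, are holomorphic.
\item $\partial_{z_i}F=F\circ L(-1)^{(i)}$ for each $i$.
\end{enumerate}
We identify $F$ with $\phi$. By the third property, a germ is determined
by its value at one point. A superscript $\top$ will denote the
transposed action on $N'$. Taking $v=\omega$ and $f=1$ or $f=t$ in
(\ref{jac}), we obtain
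\begin{equation}\label{sl2}
\sum_i\phi(L(-1)^{(i)}e)=\phi(L(-1)^{\top}e),\qquad
F_{s\zeta}(w)=s^{L(0)}F_\zeta(s^{-L(0)}w).
\end{equation}
Here $L(0)$ acts on a tensor product as $\sum_iL(0)^{(i)}$. The second
formula extends $F$ to all values of $\log s$.

For $r=2$, evaluation at $(1,0)$ identifies the germs of correlation
functions at that point with the $P(1)$-intertwining maps. The inverse
sends a map to $e^{z_2L(-1)}\Y(\cdot,z_1-z_2)\cdot\,$, where $\Y$ is the
corresponding logarithmic intertwining operator (\cite{HLZ}, Part III,
Proposition 4.8; \cite{HL}, Proposition 12.2).

Now let the list be admissible. Choose $i_0$ such that $W_j\in\cC$ for
$j\ne i_0$, and write $M=W_{i_0}$. For $j\neq i_0$ choose a graded
complement $T_j$ of $C_1(W_j)$. For homogeneous $\nu\in N'$ put
$$E(\nu,q)=\C\nu\otimes\bigotimes_{j\ne i_0}W_j\otimes M_{\le q}.$$
Let $E^0(\nu,q)$ be the part of total charge $0$ of
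$\C\nu\otimes\bigotimes_{j\ne i_0}T_j\otimes M_{\le q}$. It is
finite-dimensional, and we fix a basis of it consisting of tensors with
homogeneous factors. Let $\cO=\C[z_i,(z_i-z_j)^{-1}]$.

We are going to let a set of points collide. Fix
$\Lambda\subset\{1,\dots,r\}$ with at least two elements, and substitute
$$z_i=y+s\zeta_i\quad(i\in\Lambda).$$
The $\zeta_i$ are distinct, and the $z_j$ with $j\notin\Lambda$ are
distinct and different from $y$. We regard all of these, and $y$, as
parameters. Put $\rho=\min_{j\notin\Lambda}|z_j-y|/\max_i|\zeta_i|$.
Elements of $\cO$ become functions which are holomorphic for
$0<|s|<\rho$ and meromorphic at $s=0$. For a tensor
$e=\nu\otimes w_1\otimes\cdots\otimes w_r$ with homogeneous factors, put
\begin{equation}\label{d}
d(e)=\sum_{i\in\Lambda}\wt w_i\ \mbox{ if }i_0\in\Lambda,\qquad
d(e)=\sum_{i\ne i_0}\wt w_i\ \mbox{ if }i_0\notin\Lambda.
\end{equation}

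The next lemma uses only that $\phi$ vanishes in nonzero total charge
and satisfies (\ref{jac}) for the functions $(t-z_i)^n$. It therefore
applies to formal series in $s$ as well as to functions.

\begin{lemma}\label{lattice}
Let $e\in E(\nu,q)$ have homogeneous factors. Then $\phi(e)$ is a finite
sum of terms $c\,\phi(e')$, where $e'$ is either a basis vector of
$E^0(\nu,q)$, or a tensor with homogeneous factors in a space
$E(\nu',q)$ with $\nu'$ of smaller weight than $\nu$. The coefficients
$c\in\cO$ do not depend on $\phi$, and $s^{d(e)-d(e')}c$ is holomorphic
at $s=0$.
\end{lemma}
\pf
We use induction on $\sum_{j\ne i_0}\wt w_j$. We may assume that
$w_i=a_{-1}u$ for some $i\ne i_0$, where $\wt a=k+1$ and $k\ge0$. Let
$e_1$ be $e$ with $w_i$ replaced by $u$, and let
$$f=\frac1{t-z_i}\left(\frac{t-z_{i_0}}{z_i-z_{i_0}}\right)^k.$$
This is an $\cO$-linear combination of powers of $t-z_i$. The Jacobi
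identity reads
$$\phi(e)=\sum_{n<k}f_{\infty,n}\,\phi(a_n^{\top}e_1)
-\sum_j\sum_{n\ge0}f_{j,n}\,\phi(a_n^{(j)}e_1),$$
and $f_{i_0,n}=0$ for $n<k$. The operators $a_n^{\top}$ lower the weight
of $\nu$. The operators which occur in the slot $i_0$ preserve
$M_{\le q}$. In every term the sum $\sum_{j\ne i_0}\wt w_j$ has
decreased.

It remains to check that the order of each coefficient at $s=0$ is at
least $d(e')-d(e)$. The following table lists all the cases.
$$\begin{array}{l|l|c|c}
\mbox{case}&\mbox{slot }j&d(e')-d(e)&\mbox{lower bound for the order of }f_{j,n}\\ \hline
i_0\notin\Lambda&j\ne i_0,\infty&-n-1&-n-1\\
&j=i_0\mbox{ or }\infty&-k-1&0\\ \hline
i_0\in\Lambda,\ i\in\Lambda&j\in\Lambda&-n-1&-n-1\\
&j\notin\Lambda\mbox{ or }j=\infty&-k-1&-k\\ \hline
i_0\in\Lambda,\ i\notin\Lambda&j\in\Lambda&k-n&k-n\\
&j\notin\Lambda\mbox{ or }j=\infty&0&0
\end{array}$$
In the first case, $z_i-z_{i_0}$ does not vanish at $s=0$, and poles come
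only from differentiating $(t-z_i)^{-1}$. In the second, $sf$ is a
function of $(t-y)/s$ which does not otherwise depend on $s$. In the
third, $f$ is $(t-z_{i_0})^k$ times a function holomorphic near
$(t,s)=(y,0)$. The last column follows from these three observations.
\epf

\begin{propo}\label{ode}
Let $\phi$ be a correlation function for an admissible list, and let $e$
be given. There are tensors $e_1,\dots,e_m$ with homogeneous factors such
that $\phi(e)$ is an $\cO$-linear combination of the $\phi(e_k)$, and
such that $\Phi=(\phi(e_k))_k$ and $\Psi=(s^{d(e_k)}\phi(e_k))_k$ satisfy
\begin{equation}\label{sys}
\partial_{z_i}\Phi=A_i\Phi,\qquad s\,\partial_s\Psi=A\Psi.
\end{equation}
The $A_i$ have entries in $\cO$, and $A$ is holomorphic in the parameters
and in $|s|<\rho$. In particular, a germ of a correlation function can be
continued along every path of configurations.
\end{propo}
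\pf
We may assume that $e\in E(\nu,q)$. By (\ref{sl2}), we can express
$\phi(L(-1)^{(i_0)}e')$ in terms of $\phi(L(-1)^{\top}e')$ and the
$\phi(L(-1)^{(j)}e')$ with $j\ne i_0$. So Lemma \ref{lattice} applies,
with the same $q$, to the derivatives of the functions attached to the
basis of $E^0(\nu,q)$. It introduces finitely many vectors $\nu'$ of
smaller weight. Adjoin the bases of the spaces $E^0(\nu',q)$ and repeat.
The weights of $N'$ are bounded below, so we reach a finite closed
system. This gives the first equations in (\ref{sys}).

Next,
\begin{equation}\label{ds}
s\,\partial_s\phi(e')=\sum_{i\in\Lambda}s\zeta_i\,\phi(L(-1)^{(i)}e').
\end{equation}
After we eliminate $L(-1)^{(i_0)}$, each term has a factor $s$ and raises
$d$ by at most $1$. So Lemma \ref{lattice} gives the second equation.

A solution of the linear system (\ref{sys}) can be continued along any
path. The identities defining a correlation function persist under
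continuation.
\epf

\begin{propo}\label{compose}
Let $(W_1,\dots,W_r)$ be admissible, and let $X,N\in\cM$. Let $G$ be a
germ at $\zeta$ of a correlation function with inputs
$(W_i)_{i\in\Lambda}$ and target $X$. Let $F$ be a germ of a correlation
function with target $N$, and with inputs $W_j$ at $z_j$ for
$j\notin\Lambda$ and $X$ at $y$. Then the series
\begin{equation}\label{series}
\sum_hF\big(e\otimes\pi_hG_{s\zeta}(u)\big),\qquad
e\in N'\otimes\bigotimes_{j\notin\Lambda}W_j,\quad u\in\bigotimes_{i\in\Lambda}W_i,
\end{equation}
converges absolutely for $0<|s|<\rho$, locally uniformly in $\log s$ and
in the parameters. Its sum is a correlation function $F\circ G$ of type
$\binom{N}{W_1\cdots W_r}$.
\end{propo}
\pf
By (\ref{sl2}), we may view (\ref{series}) as a formal series
$\phi(e\otimes u)$ in $s$ and $\log s$. Its exponents lie in finitely
many sets $\alpha+\N$, and its degree in $\log s$ is bounded. Its
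coefficients are holomorphic in the parameters.

We check the Jacobi identity for $\phi$. For $f=(t-z_j)^n$ with
$j\notin\Lambda$, expand $f$ in nonnegative powers of $t-y$. For
$f=(t-y-s\zeta_i)^n$, expand $f$ in nonnegative powers of $s$. In either
case $f=\sum_kf_k(s)(t-y)^k$. The Jacobi identity for $G_{s\zeta}$
replaces the action of $v[f]$ on $u$ by the action of $\sum_kf_k(s)v_k$
on $X$. The Jacobi identity for $F$ transfers this to the remaining
points and to $\infty$. Only finitely many terms contribute to each power
of $s$, so this is an identity of formal series. The derivative property
of $G$ gives (\ref{ds}).

The proof of Proposition \ref{ode} now shows that the formal series
$\Psi$ satisfies $s\,\partial_s\Psi=A\Psi$. Write $A=\sum_jA^{(j)}s^j$.
Write the part of $\Psi$ with exponents in one class modulo $\Z$ as
$\sum_{n\geq0}s^{\alpha+n}\psi_n$, where the $\psi_n$ are polynomials in
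$\log s$ of bounded degree. Then
$$(\alpha+n+\partial_{\log s}-A^{(0)})\psi_n=\sum_{j=1}^nA^{(j)}\psi_{n-j}.$$
Let $\rho_1<\rho$, and restrict the parameters to a small compact
neighborhood. Cauchy's estimates give a constant $K$ such that, for large
$n$,
$$\|\psi_n\|\rho_1^n\le\frac Kn\sum_{j<n}\|\psi_j\|\rho_1^j.$$
So $\|\psi_n\|\rho_1^n$ grows at most polynomially. This proves the
convergence.

The Jacobi identity and the derivative properties pass to the sum. By
(\ref{sl2}), differentiation in $y$ amounts to applying
$\sum_{i\in\Lambda}L(-1)^{(i)}$. Hence the sum depends locally only on
the points $z_1,\dots,z_r$.
\epf

For an admissible list, let $\cV^N_{W_1\cdots W_r}$ be the space of germs
of correlation functions along the contractible set of real
configurations $z_1>\cdots>z_r$. By Proposition \ref{ode}, it is the same
as the space of germs at any one point of that set. Inserting $G$ into
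the $i$-th slot of $F$ at real parameters defines a composition
$F\circ_iG$ of such germs. It is independent of the choice, since the
ordered real parameters with $s=1<\rho$ form a convex set. Composition is
compatible with module maps in all slots.

\begin{lemma}\label{operad}
Insert $G$ into a slot of $F$, and insert $H$ into a slot of $G$ or into
another slot of $F$. If all the lists which occur are admissible, the
result does not depend on the order of the two insertions.
\end{lemma}
\pf
Keep the points of $G$ close to their point of insertion. Multiply the
coordinates of the points of $H$ by $s$, where $0<|s|<\epsilon$ and
$\epsilon$ is small. The two results are the two iterated sums of one
double series. This series is indexed by the weights $h$ of the target of
$H$ and the weights $h'$ of the target of $G$.

Let $\Phi_{h'}(s)$ be the sum over $h$. By Proposition \ref{compose},
$\sum_{h'}\Phi_{h'}(s)$ converges locally uniformly in $\log s$, and
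$$\Phi_{h'}(s)=\sum_{\alpha,l}s^\alpha(\log s)^lg_{h',\alpha,l}(s),$$
with $g_{h',\alpha,l}$ holomorphic for $|s|<\epsilon$. The pairs
$(\alpha,l)$ range over a finite set independent of $h'$, and we take the
$\alpha$ distinct modulo $\Z$. The values $g_{h',\alpha,l}(s)$ are linear
combinations of the values of $\Phi_{h'}$ at finitely many points
$\log s+2\pi\sqrt{-1}\,k$. The coefficients are holomorphic in $\log s$
and independent of $h'$. So $\sum_{h'}g_{h',\alpha,l}$ converges
uniformly on circles $|s|=\mbox{const}$. By Cauchy's formula, its Taylor
coefficients can be computed term by term. This interchanges the two
sums.
\epf

\setcounter{equation}{0}
\section{Factorization and the associativity isomorphisms}

For an admissible pair, let
$\Y_{W_1,W_2}\in\cV^{W_1\boxtimes W_2}_{W_1W_2}$ be the correlation
function whose value at $(1,0)$ is the canonical map $\boxtimes$. By
Theorem \ref{exist} and Lemma \ref{J}, an admissible list stays
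admissible when two members are replaced by their tensor product.

\begin{theo}\label{fact}
Let $(W_1,\dots,W_r)$ be admissible with $r\ge3$, let $N\in\cM$, and put
$X=W_i\boxtimes W_{i+1}$. Then $F\mapsto F\circ_i\Y_{W_i,W_{i+1}}$ is an
isomorphism
$$\cV^N_{W_1\cdots X\cdots W_r}\stackrel{\sim}{\longrightarrow}
\cV^N_{W_1\cdots W_iW_{i+1}\cdots W_r}.$$
\end{theo}
\pf
Take $\Lambda=\{i,i+1\}$, $z_i=y+s$ and $z_{i+1}=y$. Throughout the
proof, $u\in W_i\otimes W_{i+1}$ and
$e\in N'\otimes\bigotimes_{j\notin\Lambda}W_j$. Operators $v[f]$ applied
to $u$ refer to the points $1$ and $0$. By (\ref{sl2}),
\begin{equation}\label{FY}
(F\circ_i\Y_{W_i,W_{i+1}})(e\otimes s^{L(0)}u)
=\sum_hF\big(e\otimes s^{L(0)}\pi_h\boxtimes(u)\big).
\end{equation}
The coefficient of $s^h(\log s)^0$ is $F(e\otimes\pi_h\boxtimes(u))$, and
the vectors $\pi_h\boxtimes(u)$ span $X$. So the map is injective.

To prove surjectivity, let $\phi\in\cV^N_{W_1\cdots W_r}$.

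\medskip
{\it Step 1. The expansion of $\phi$.}
Let the parameters range over a small polydisc, and let $s$ range over a
small punctured disc. The solutions of (\ref{sys}) on the universal cover
form a finite-dimensional space, on which the monodromy in $s$ acts. So
each of the functions $\phi(e\otimes u)$ is a finite sum of terms
$s^\alpha(\log s)^lg$, with $g$ holomorphic and single-valued. By the
second equation in (\ref{sys}), $g$ has at worst a pole at $s=0$. Hence
\begin{equation}\label{exp}
\phi(e\otimes s^{L(0)}u)=\sum_{h,l}\lambda^e_{h,l}(u)\,s^h(\log s)^l.
\end{equation}
The coefficients are holomorphic in the parameters. For given $e$ and
$u$, the exponents lie in finitely many sets $\alpha+\N$ and $l$ is
bounded.

For a rational function $g$, write
$v\langle g\rangle=v_\infty[g]^{\top}-\sum_{j\notin\Lambda}\sum_ng_{j,n}v_n^{(j)}$.
This operator acts on $e$. Let the finite poles of $f$ lie in $\{0,1\}$,
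and apply the Jacobi identity for $\phi$ to the function $f((t-y)/s)$.
Since $s^{L(0)}v_ns^{-L(0)}=s^{\wt v-n-1}v_n$, we obtain
\begin{equation}\label{I}
\lambda^e_{h,l}(v[f]u)=\sum_{n\le\deg f}f_{\infty,n}\,
\lambda^{v\langle(t-y)^n\rangle e}_{h-(\wt v-n-1),\,l}(u).
\end{equation}
Similarly, let the finite poles of $g$ lie among $y$ and the $z_j$ with
$j\notin\Lambda$, and let $\sum_ng_n(t-y)^n$ be its expansion at $y$.
Then
\begin{equation}\label{II}
\lambda^{v\langle g\rangle e}_{h,l}(u)=\sum_ng_n\,
\lambda^e_{h+\wt v-n-1,\,l}(v[t^n]u).
\end{equation}
In these computations the vectors $v\langle(t-y)^n\rangle e$ with
$n\le\deg f$ stay in a finite-dimensional space, and so do the vectors
$v[t^n]u$ which occur. So the comparison of coefficients is legitimate,
and each sum above is finite.

Finally, $sL(-1)s^{L(0)}=s^{L(0)}L(-1)$. Applying $s\,\partial_s$ and
$\partial_y$ to (\ref{exp}) therefore gives
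\begin{equation}\label{III}
\lambda^e_{h,l}\circ(\omega[t]-h)=(l+1)\lambda^e_{h,l+1},\qquad
\partial_y\lambda^e_{h,l}=\lambda^e_{h+1,l}\circ\omega[1].
\end{equation}
We note a consequence of the first formula. Suppose that
$\lambda^e_{h,l}$ factors through a finite-dimensional quotient on which
$\omega[t]$ acts. Since $\lambda^e_{h,l+k}(u)=0$ for each $u$ and large
$k$, the functional $\lambda^e_{h,l}$ is then annihilated by a power of
$\omega[t]-h$.

\medskip
{\it Step 2. A lower bound for $h$, independent of $e$ and $u$.}
Fix the parameters. If $i_0\in\Lambda$, let $Q$ be the quotient $Q_1$ of
$W_i\otimes W_{i+1}$. If $i_0\notin\Lambda$, then $W_i$ and $W_{i+1}$ are
both $C_1$-cofinite, and we let $Q=(W_i\otimes W_{i+1})/J$. In either
case $Q$ is finite-dimensional in each charge, and $\omega[t]$ has
finitely many eigenvalues on $Q$ (Theorem \ref{exist} and Lemma \ref{J}).
Let $C$ be a real lower bound for their real parts. We claim that
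\begin{equation}\label{claim}
\lambda^e_{h,l}=0\qquad\mbox{whenever }\re h<C.
\end{equation}

Take $e$ with homogeneous factors. We use induction on the weight of its
factor $\nu\in N'$. So fix $\nu$, and assume (\ref{claim}) for all $\nu'$
of smaller weight. Define $d'(e)$ by $d(e\otimes u)=d'(e)+\wt u$. Then
$d'=0$ if $i_0\in\Lambda$, and in any case $\re d'$ is bounded below.

Fix $q$ so large that $M_{\le q}$ contains $U$. Lemma \ref{lattice}
expresses $s^{d(e\otimes u)}\phi(e\otimes u)$, for
$e\otimes u\in E(\nu,q)$, with holomorphic coefficients in terms of
finitely many fixed functions and of functions covered by the induction
hypothesis. Hence there is a real number $B\le C$, depending on $\nu$ and
$q$, such that
\begin{equation}\label{apriori}
e\otimes u\in E(\nu,q),\quad\lambda^e_{h,l}(u)\ne0\quad\Longrightarrow\quad
\re(h+d'(e))\ge B.
\end{equation}

{\it Suppose first that $i_0\in\Lambda$.} Let $v[f]$ have positive
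degree. On the right-hand side of (\ref{I}), every exponent is then at
most $h-1$. Every superscript is a sum of tensors whose first factor is
$\nu$ or has smaller weight. So by Lemma \ref{span}(a), the bound
$\re h\ge B$ of (\ref{apriori}) extends to all $u$.

Assume that (\ref{claim}) fails for $\nu$. Choose a counterexample for
which $\re h$ exceeds its infimum by less than $1$. For $v[f]$ of
positive degree, the right-hand side of (\ref{I}) then vanishes. So
$\lambda^e_{h,l}$ factors through $Q$, and it is supported on a single
charge. By the end of Step 1, $h$ is an eigenvalue of $\omega[t]$ on $Q$.
This contradicts $\re h<C$.

{\it Suppose now that $i_0\notin\Lambda$.} We consider only those $e$
with first factor $\nu$ whose factor in $M$ lies in $M_{\le q}$. This is
enough, since $q$ is arbitrary and $C$ does not depend on it. The
estimate (\ref{apriori}) now holds for all $u$. Assume that (\ref{claim})
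fails. Choose a counterexample for which $\re(h+d'(e))$ exceeds its
infimum by less than $1$.

Let $\wt a=k+1\ge1$ and $\deg f\le-1$, and put
$$g(t)=\left(\frac{t-z_{i_0}}{y-z_{i_0}}\right)^k=\sum_{j=0}^kg_j(t-y)^j,
\qquad g_0=1.$$
Apply (\ref{I}) to $t^jf$ and $h-j$, multiply by $g_j$, and add. The
result is
$$\sum_{j=0}^kg_j\,\lambda^e_{h-j,\,l}(a[t^jf]u)
=\sum_{n\le-1}f_{\infty,n}\,\lambda^{a\langle(t-y)^ng\rangle e}_{h-k+n,\,l}(u).$$
On the left, the terms with $j\ge1$ vanish by the choice of the
counterexample. On the right, every exponent is at most $h-k-1$. The
operator $a\langle(t-y)^ng\rangle$ is a sum of three kinds of terms.
\begin{itemize}
\item The term at $\infty$ lowers the weight of $\nu$, because
$(t-y)^ng$ has degree at most $k-1$. It contributes $0$ by induction.
\item The term at $z_{i_0}$ involves only modes $a_m$ with $m\ge k$,
because $g$ vanishes there to order $k$. It preserves $M_{\le q}$ and
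does not change $d'$.
\item The terms at the other points involve only modes $a_m$ with
$m\ge0$. They raise $d'$ by at most $k$.
\end{itemize}
For the last two kinds, the sum of the exponent and $d'$ has dropped by
at least $1$. So they too contribute $0$, by the choice of the
counterexample. Thus $\lambda^e_{h,l}$ vanishes on $J$. As before, $h$ is
an eigenvalue of $\omega[t]$ on $Q$, which is a contradiction. This
proves (\ref{claim}).

\medskip
{\it Step 3. The construction of $F$.}
By (\ref{I}) and (\ref{claim}), $\lambda^e_{h,l}$ vanishes on
$I_n(W_i\otimes W_{i+1})$ for $n>\re h-C$. So it lies in $Z=X'$, and by
the end of Step 1 it lies in $Z_{[h]}$. We may therefore define
$$F\big(e\otimes\pi_h\boxtimes(u)\big)=\lambda^e_{h,0}(u).$$
Formula (\ref{II}) is the Jacobi identity for $F$. The second formula in
(\ref{III}) is its derivative property in $y$. The derivative properties
in the other variables come directly from those of $\phi$. So $F$ is a
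correlation function.

The first formula in (\ref{III}) gives
$\lambda^e_{h,l}=\lambda^e_{h,0}\circ(\omega[t]-h)^l/l!$. Hence the
right-hand sides of (\ref{FY}) and (\ref{exp}) agree, and
$\phi=F\circ_i\Y_{W_i,W_{i+1}}$.
\epf

\noindent{\it Proof of Theorem \ref{B}}\hspace{2ex}
Let $B$ be a bracketing of an admissible list $(W_1,\dots,W_r)$, viewed
as an iterated tensor product. Composing the functions $\Y$ according to
$B$ gives an element $\Y_B\in\cV^B_{W_1\cdots W_r}$. By Lemma
\ref{operad}, the order of the compositions is immaterial. By Theorem
\ref{exist} and repeated use of Theorem \ref{fact}, the map
$$\Hom_V(B,N)\longrightarrow\cV^N_{W_1\cdots W_r},\qquad
\eta\mapsto\overline\eta\,\Y_B,$$
is bijective for all $N\in\cM$. So for any two bracketings $B_1$ and
$B_2$, there is a unique module map $B_1\to B_2$ carrying $\Y_{B_1}$ to
$\Y_{B_2}$. It is a natural isomorphism.

For $r=3$ we call this map $\mathcal A$. Write $\Y(\cdot,x)$ for each of
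the canonical intertwining operators. Then, for real numbers
$z_1>z_2>z_1-z_2>0$,
$$\overline{\mathcal A}\big(\Y(w_1,z_1)\Y(w_2,z_2)w_3\big)
=\Y\big(\Y(w_1,z_1-z_2)w_2,z_2\big)w_3,$$
and both sides converge absolutely by Proposition \ref{compose}. This is
the property which characterizes the associativity isomorphism in
\cite{HLZ}. So on $\cC$ we recover the one in \cite{H2}.

For $r=4$, each arrow of the pentagon is an instance of $\mathcal A$,
possibly tensored with an identity map. By Lemma \ref{operad}, it carries
$\Y_{B_1}$ to $\Y_{B_2}$, where $B_1$ is its source and $B_2$ its target.
By uniqueness, the pentagon commutes.

Let $\sigma_i$ denote continuation along the counterclockwise half-turn
which exchanges $z_i$ and $z_{i+1}$, followed by relabelling of the two
slots. It is a bijection by Proposition \ref{ode}. Define the braiding
isomorphism $\mathcal R:W_1\boxtimes W_2\to W_2\boxtimes W_1$ by
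$\overline{\mathcal R}\,\Y_{W_1,W_2}=\sigma_1\Y_{W_2,W_1}$. Proposition
\ref{compose} holds for all branches, so composition commutes with
continuation within its domain. Let $F$ and $G$ be two-point functions.
We may turn the two points of $G$ around each other, or move them
together around the third point. This gives
\begin{gather*}
\sigma_i(F\circ_iG)=F\circ_i\sigma_1G,\\
(\sigma_1F)\circ_2G=\sigma_1\sigma_2(F\circ_1G),\qquad
(\sigma_1F)\circ_1G=\sigma_2\sigma_1(F\circ_2G).
\end{gather*}
By the first identity, $\sigma_1$ and $\sigma_2$ are represented by
$\mathcal R\boxtimes1$ and $1\boxtimes\mathcal R$. The other two
identities are then the two hexagons.

We have $V\in\cC$. Apply (\ref{jac}) with $f=(t-z_i)^{-1}$, and use
$v=v_{-1}{\bf 1}$. This shows that a correlation function with $V$ in the
$i$-th slot is determined by its values with ${\bf 1}$ in that slot. For
a $P(1)$-intertwining map $F$ on $V\otimes M$, the map
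$m\mapsto F({\bf 1}\otimes m)$ commutes with all modes, including $L(0)$.
So it is a module map into the target. Thus the vertex operator of $M$
gives $V\boxtimes M\cong M$, and applying $\sigma_1$ gives
$M\boxtimes V\cong M$. Insert either of these unit functions into
$\Y_{W_1,W_2}$, and evaluate on $w_1\otimes{\bf 1}\otimes w_2$. By
Taylor's theorem, both results equal the value of
$\Y_{W_1,W_2}(w_1\otimes w_2)$ at $(z_1,z_3)$. So the triangle commutes.

Thus $\cM$ is a module category over $\cC$. By Corollary \ref{lim}, the
associativity and unit isomorphisms, and the identities between them,
pass to directed limits. So $\widehat{\cM}$ is a module category as well.
\epf

\begin{corol}
Let $\Gamma=0$, and suppose that $W\in\cC$ has a dual $W^\vee$ in $\cC$.
Then $W\boxtimes-$ is an exact functor on the abelian category
$\widehat{\cM}$ of locally grading-restricted generalized modules. It
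preserves finitely generated, projective and injective objects.
\end{corol}
\pf
Since $\cC$ is braided, $W^\vee$ is a two-sided dual. By Theorem \ref{B},
the functors $W\boxtimes-$ and $W^\vee\boxtimes-$ are adjoint to each
other on both sides. Finite generation is preserved by Theorem \ref{A}.
\epf

\begin{rema}
{\rm Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with
Cartan subalgebra $\mathfrak h$. Let $V$ be a quotient of its universal
affine vertex operator algebra at any noncritical level, and take
$\Gamma=\mathfrak h^*$. Every finitely generated grading-restricted
module is $C_1$-cofinite. Every highest weight module is of finite type.
So is every module generated by a lowest conformal weight space which is
a simple weight $\mathfrak g$-module with finite multiplicities. Theorems
\ref{A} and \ref{B} thus give an action of the Kazhdan--Lusztig category
on a category containing all these modules. Unlike \cite{Y}, we assert
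nothing about finite length.}
\end{rema}

\setcounter{equation}{0}
\section{Necessity of the hypotheses}

In this section $\Gamma=0$. First let $V$ be the universal Virasoro
vertex operator algebra of central charge $c$, and let $\Delta(h)$ be the
Verma module of lowest weight $h$. The following lemma is standard
(cf.\ \cite{FB}, Chapter 9), and we include the argument.

\begin{lemma}\label{gen}
Let $N$ be grading-restricted. If $F:W_1\otimes W_2\to\overline N$
satisfies {\rm(\ref{jac})} for $v=\omega$, then it satisfies
{\rm(\ref{jac})} for all $v\in V$.
\end{lemma}
\pf
Let $\phi$ be the corresponding functional on $N'\otimes W_1\otimes W_2$.
By the residue theorem and its converse, (\ref{jac}) holds for $v$ if and
only if, for each $e$, the series $\phi(Y^{(i)}(v,t-z_i)e)$ for $i=1,2$
and $\phi(Y(v,t)^{\top}e)$ are the expansions at $z_i$ and $\infty$ of
one rational function $R_v(e;t)$ with no other poles. In that case
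$R_v(e;t)=\phi(v\{t\}e)$, where
$$v\{t\}e=\sum_{n<0}t^{-n-1}v_n^{\top}e
+\sum_i\sum_{n\ge0}(t-z_i)^{-n-1}v_n^{(i)}e$$
is a finite sum.

The vectors $v$ with this property form a subspace which contains
${\bf 1}$ and is stable under $L(-1)$. Let $u$ and $v$ belong to it, and
consider the rational function $R_v(u\{t\}e;t)$. Expand it at $z_i$. The
terms of $u\{t\}$ which act on the other slots commute with
$Y^{(i)}(v,t-z_i)$. By the identity for $u$, they contribute the regular
part of $Y^{(i)}(u,t-z_i)$, placed on the left. The remaining terms
contribute its singular part, placed on the right. So the expansion is
$\phi(Y^{(i)}(u_{-1}v,t-z_i)e)$. The same computation applies at
$\infty$. Hence $u_{-1}v$ belongs to the subspace, which is therefore all
of $V$.
\epf

We use two facts about Verma modules, due to Feigin and Fuchs \cite{FF}
(see also \cite{IK}). Every submodule of $\Delta(h)$ is generated by at
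most two singular vectors. In a nonzero singular vector of level $n$,
the monomial $L(-1)^n$ has nonzero coefficient. By the second fact, every
proper quotient of $\Delta(h)$ is $C_1$-cofinite.

\medskip
\noindent{\it Proof of Theorem \ref{C}}\hspace{2ex}
Sufficiency is Theorem \ref{A}. We prove necessity.

Each $A\in\cM$ has a finite filtration by quotients of Verma modules. By
the first fact above, $\cM$ is closed under submodules. Let $p$ be the
partition function, and put
$$\rk A=\lim_{n\to\infty}\frac{\dim A_{\le n}}{p(0)+\cdots+p(n)}.$$
Since $p(n-1)/p(n)\to1$, a Verma module has rank $1$. A proper quotient
has rank $0$, because a singular vector generates a Verma submodule. The
rank is additive on exact sequences. So it counts the Verma factors in
the filtration. Extensions of $C_1$-cofinite modules are $C_1$-cofinite,
so $\rk A\ge1$ whenever $A\notin\cC$.

Let $b_h(A,B)$ be the dimension of the space of $P(z)$-intertwining maps
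$A\otimes B\to\overline{\Delta(h)'}$. This space is left exact in $A$ and
in $B$. So $b_h$ is subadditive on exact sequences.

Let $A_i$, for $i=1,2$, be induced from a finite-dimensional module $U_i$
for the span of the $L(n)$, $n\ge0$. Then $\rk A_i=\dim U_i$. We claim
that
\begin{equation}\label{free}
b_h(A_1,A_2)=\rk A_1\cdot\rk A_2\qquad\mbox{for all }h.
\end{equation}
By Lemma \ref{gen}, we must count the functionals on
$\Delta(h)\otimes A_1\otimes A_2$ which are invariant under the Lie
algebra $\mathfrak v$ of vector fields regular outside $\{0,z,\infty\}$.
The central terms cancel by the residue theorem. At each of the three
points, take the Laurent expansion of such a field modulo the fields
vanishing at that point. These three classes determine the field, and
they can be prescribed arbitrarily. By the Poincar\'e--Birkhoff--Witt
theorem, $\Delta(h)\otimes A_1\otimes A_2$ is therefore a free
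$U(\mathfrak v)$-module on $\Delta(h)_{[h]}\otimes U_1\otimes U_2$. This
proves (\ref{free}).

Every nonzero submodule of $\Delta(h)'$ contains its lowest weight space.
So if $A$ or $B$ is $C_1$-cofinite, Theorem \ref{A} shows that
$b_h(A,B)=0$ unless $h$ is one of the countably many weights of
$A\boxtimes_{P(z)}B$. Combine this with (\ref{free}) and with the
filtrations. For all $A,B\in\cM$ we get
\begin{equation}\label{upper}
b_h(A,B)\le\rk A\cdot\rk B\qquad\mbox{for all but countably many }h.
\end{equation}

Now let $W_1,W_2\in\cM$. Choose exact sequences
$0\to K_i\to A_i\to W_i\to0$, with $A_i$ induced from a generating
subspace $(W_i)_{\le q}$. By subadditivity, (\ref{free}) and
(\ref{upper}), for all but countably many $h$ we have
\begin{align*}
b_h(W_1,W_2)&\ge b_h(A_1,A_2)-b_h(K_1,A_2)-b_h(W_1,K_2)\\
&\ge\rk A_1\rk A_2-\rk K_1\rk A_2-\rk W_1\rk K_2\ =\ \rk W_1\rk W_2.
\end{align*}
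If neither $W_i$ is $C_1$-cofinite, this number is positive. A tensor
product would then have a nonzero map to $\Delta(h)'$, and hence would
have $h$ as a weight, for all but countably many $h\in\C$. So its weights
could not be bounded below.
\epf

We finish with two examples concerning the other factor. Let $V$ be the
rank one Heisenberg vertex operator algebra, with modes $\alpha_n$
satisfying $[\alpha_m,\alpha_n]=m\delta_{m+n,0}$. The Fock module
$\mathcal F_a$ is $C_1$-cofinite and has lowest weight $a^2/2$, and
$\mathcal F_a\boxtimes\mathcal F_b\cong\mathcal F_{a+b}$.

\begin{exam}
{\rm Finite generation is needed in Theorem \ref{A}. Put
$b_n=\sqrt{n^2+n}+n\sqrt{-1}$. Then $\re b_n^2=n$, so
$M=\coprod_{n\ge1}\mathcal F_{b_n}$ is grading-restricted. But
$\re(b_n+\sqrt{-1})^2=-n-1$. So the weights of
$\mathcal F_{\sqrt{-1}}\boxtimes M$ are not bounded below. This is why
Corollary \ref{lim} is stated for $\widehat{\cM}$.}
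\end{exam}

\begin{exam}
{\rm Theorem \ref{B} does not extend to all generalized modules. On
$M=\C[y_1,y_2,\dots]$, let
$$\alpha_0=0,\qquad\alpha_1=y_1,\qquad\alpha_{-1}=-\partial_{y_1},\qquad
\alpha_{-n}=y_n,\quad\alpha_n=n\partial_{y_n}\quad(n\ge2).$$
This is a weak module on which $L(0)$ is diagonalizable and $\alpha_{-1}$
is locally nilpotent. Let $a\ne0$, let $w$ be the lowest weight vector of
$\mathcal F_a$, and let $F$ be a $P(1)$-intertwining map on
$\mathcal F_a\otimes M$. By (\ref{jac}) with $f=t^{-1}$,
$$(\alpha_{-1}-a)^kF(w\otimes m)=F(w\otimes\alpha_{-1}^km)=0
\qquad\mbox{for large }k.$$
Since $\alpha_{-1}$ raises weights, lower truncation forces
$F(w\otimes m)=0$. Since $w$ generates $\mathcal F_a$, the Jacobi
identity gives $F=0$. Thus $\mathcal F_a\boxtimes M=0$, and
$$\mathcal F_{-a}\boxtimes(\mathcal F_a\boxtimes M)=0,\qquad\mbox{while}\qquad
(\mathcal F_{-a}\boxtimes\mathcal F_a)\boxtimes M\cong M.$$
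In particular, the category of all generalized modules need not carry
the braided monoidal structure of \cite{HLZ}. Whether it does is
mentioned as unknown in the introduction of \cite{MN}.}
\end{exam}

\end{document}
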